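# Sharp Asymptotics for Inhomogeneous Long-Range First-Passage Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each pair $x,y\in\mathbb Z^d$ the passage time $|x-y|^\alpha\omega_{xy}/(V_xV_y)$, with i.i.d. vertex weights $V_x$ and i.i.d. edge noises $\omega_{xy}$. Chatterjee, Dey and Kim conjectured five growth phases for this metric. In the last three they proved upper bounds only. We prove the conjectured phase diagram under their assumptions, and then sharpen it. In the tight phase, the passage time converges in law to a sum of two independent explosion times. In the polylogarithmic phase, we find its order up to constants when the noise has a power tail. In the power-law phase, when the dominant tail is asymptotic to a power, the rescaled passage time converges in law to a functional of a Poisson process. In the linear phase, we obtain a limiting norm and show that the almost sure shape theorem holds exactly when $\mathbb EV^{-d}<\infty$. We also determine the order of graph distances in scale-free percolation throughout its polylogarithmic regime.

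## 1. Introduction and Main Results

### 1.1. The model

Fix $d\ge1$ and $\alpha>0$. Let $(V_x)_{x\in\mathbb Z^d}$ be i.i.d. copies of a random variable $V$. Let $(\omega_{xy})$, indexed by unordered pairs of distinct vertices, be an independent family of i.i.d. copies of $\omega\geq0$. With $|\cdot|$ the $\ell_1$ norm, put
$$W_{xy}=\frac{|x-y|^\alpha\,\omega_{xy}}{V_xV_y},\qquad W_\pi=\sum_{e\in\pi}W_e,\qquad T(x,y)=\inf_{\pi:x\to y}W_\pi .$$
Paths are finite and self-avoiding, and every pair of vertices is an edge. This model was introduced in [CDK26]. We fix $x\in\mathbb R^d\setminus\{0\}$ and study $T_n=T(0,\lceil nx\rceil)$.

### 1.2. Assumptions

Our standing assumptions are those of [CDK26]. There are $\gamma,\theta,\zeta>0$ such that:

- **(A1)** $0<V<\infty$ a.s., and $\log\mathbb P(V\ge v)/\log v\to-\gamma$ as $v\to\infty$.
- **(A2)** $\log\mathbb P(\omega\le t)/\log t\to\theta$ as $t\downarrow0$, and $\mathbb E\omega^\zeta<\infty$.

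These allow subpolynomial corrections to the tails. Some of the finer statements require one of the following, and we always say when.

- **(E)** $\mathbb P(\omega\le t)\asymp t^\theta$ as $t\downarrow0$.
- **(H)** $\mathbb P(V\ge v)\asymp v^{-\gamma}$ as $v\to\infty$.
- **(E′)** $\mathbb P(\omega\le t)\sim c_\omega t^\theta$ for some $c_\omega>0$.
- **(H′)** $\mathbb P(V\ge v)\sim c_Vv^{-\gamma}$ for some $c_V>0$.

### 1.3. The phase diagram and summary of the main results

Set $q_{\rm hub}=d/\gamma$, $q_{\rm edge}=d/\theta$ and $q=q_{\rm hub}\vee q_{\rm edge}$. For $1<s<2$ let $\Delta_s=1/\log_2(2/s)$, and put
$$\Delta_{\rm III}=\Delta_{\alpha\theta/d},\qquad \Delta_{\rm IV}=\alpha-2q .$$
In Regime I, where $\alpha<q$, it is shown in [CDK26] that $T\equiv0$. The other regimes are listed below. Regimes IV and V carry the subscript H when $\gamma<\theta$ and E when $\gamma>\theta$.

| Regime | Range | Proved in [CDK26] | Proved here |
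|---|---|---|---|
| II | $q<\alpha<2q_{\rm hub}$ | $T_n=\Theta_{\mathbb P}(1)$ | $T_n\Rightarrow\tau+\tau'$ |
| III | $2q_{\rm hub}\vee q_{\rm edge}<\alpha<2q_{\rm edge}$ | $O_{\mathbb P}((\log n)^{\Delta_{\rm III}+\varepsilon})$ | exact exponent; $\Theta_{\mathbb P}((\log n)^{\Delta_{\rm III}})$ under (E) |
| IV | $2q<\alpha<2q+1$ | $O_{\mathbb P}(n^{\Delta_{\rm IV}+\varepsilon})$ | exact exponent; $n^{-\Delta_{\rm IV}}T_n\Rightarrow\mathfrak D(x)$ under (E′) or (H′) |
| V | $\alpha>2q+1$ | $O_{\mathbb P}(n)$ | $T_n/n\to\mu(x)>0$; shape theorem iff $\mathbb EV^{-d}<\infty$ |

### 1.4. Heuristics behind the proofs

This subsection is informal, and the proofs do not rely on it.

In Regime III, a first-moment count of long edges leaving a growing ball involves the sum of $V_u^\theta$ over the ball. When $\gamma<2\theta$, the mean of this sum can be dominated by very rare hubs. We estimate a fractional moment instead. A hub of weight $v$ then acts like a head start of order $(\log v)^{\Delta_{\rm III}}$ in time. The condition $\alpha>2q_{\rm hub}$ makes such head starts too rare to matter.

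In Regime IV, the macroscopic cheap edges have a limiting point process. The issue is whether short edges also contribute to the limit. We distribute the cost of a path among length scales and find a scale that receives almost none of it. At that scale the path can be replaced by its long edges together with gaps that are cheap to fill.

### 1.5. Related work

**The present model.** The conjectured diagram, the upper bounds in the table, and the hub-chain and binary-bridge constructions are from [CDK26]. Remark 1.1 there removes the $\varepsilon$ from the upper bound in $\rm IV_H$ under a power tail. That paper announces a companion manuscript on matching lower bounds, which we have not seen and do not use. Our statements about exponents would overlap with it. Convergence in II, tightness at the exact scale in III, and the shape theorem in V are posed as open problems in [CDK26, §13.2].

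**Long-range first-passage percolation.** For $V\equiv1$ and exponential noise, Chatterjee and Dey [CD16] found the growth regimes and proved a shape theorem in the linear one. For $V\equiv1$ and $d=1$, they recently treated general noise in the linear regime, including fluctuations [CD26].

**Long-range and scale-free percolation.** The exponent $\Delta_s$ and the binary hierarchy are due to Biskup [Bis04]. Lower bounds obtained by splitting at a long edge go back to Trapman [Tra10] and Biskup [Bis11]. Biskup and Lin [BL19] obtained the order up to constants and asked about extensions to vertex weights. For scale-free percolation [DHH13], the best lower bounds we know are those of Lakis, Lengler, Petrova and Schiller [LLPS24], which improve on [HH23]. They have the right exponent only in part of the polylogarithmic regime. In the present model, their argument covers exponential noise and Pareto weights with $\gamma>2\theta$, up to an $\varepsilon$ in the exponent.

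**Other methods.** Our renormalization follows Berger [Ber04] and its adaptation to polynomial growth in [KLLS23], with a quadratic recursion as in [Gou08]. A limit given by two explosion times was obtained for sparse spatial graphs in [KL20]. The moment criterion in Regime V is analogous to that of [CD81]. Our limit $\mathfrak D$ is in the spirit of the continuum model of [BL19] and the heavy-tailed last-passage limit of [HM07].

### 1.6. Our contributions

Two arguments are the main new ingredients. The first is the fractional-moment induction of Section 7, which covers all of Regime III. The second is the comparison in Section 8 between a path and its long edges, which yields the scaling limit in Regime IV. We also remove the exponent loss from the binary construction by giving each level its own independent randomness.

### 1.7. Notation

We write $B(x,r)$ for the closed $\ell_\infty$ ball in $\mathbb Z^d$, $\#\pi$ for the number of edges of $\pi$, and $|e|$ for the length of an edge. The *span* $\operatorname{sp}(\pi)$ is the $\ell_\infty$ distance between the endpoints of $\pi$. Let $\mathcal F_V$ be the $\sigma$-field generated by the weights. Put
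$$\tau_R(x)=\inf_{y\notin B(x,R)}T(x,y),\qquad \tau(x)=\lim_{R\to\infty}\tau_R(x).$$
Thus $\tau(x)$ is the *explosion time*, the infimum of those $t$ for which $\{y:T(x,y)\le t\}$ is infinite.

For $a\ge1$, let $x^{[a]}$ be the vertex of weight at least $a$ that is $\ell_\infty$-nearest to $x$, and write $x^*=x^{[1]}$. Ties are broken lexicographically. The statement $T_n=\Theta_{\mathbb P}(a_n)$ means that $T_n/a_n$ and $a_n/T_n$ are both tight. Constants $c,C$ may change between lines.

### 1.8. Roadmap

Sections 2 and 3 state the results. Sections 4 and 5 contain the estimates common to several regimes. Sections 6–9 treat the regimes in order, and Section 10 lists what remains open.

## 2. Main Results I: Subpolynomial Regimes

### 2.1. Regime II: the tight regime

In this regime $\tau(0)<\infty$ a.s. [CDK26, Proposition 2.5].

**Theorem 2.1 (Limit law in Regime II).** *Let $q<\alpha<2q_{\rm hub}$. As $|y|\to\infty$,*
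$$T(0,y)-\tau(0)-\tau(y)\longrightarrow0\quad\text{in probability}.$$
*Hence $T_n\Rightarrow\tau+\tau'$, where $\tau,\tau'$ are independent copies of $\tau(0)$.*

### 2.2. Regime III: the polylogarithmic regime

**Theorem 2.2 (Exact order in Regime III).** *Let $2q_{\rm hub}\vee q_{\rm edge}<\alpha<2q_{\rm edge}$.*

(i) *$\log T_n/\log\log n\to\Delta_{\rm III}$ in probability.*

(ii) *Under* (E), *$T_n=\Theta_{\mathbb P}((\log n)^{\Delta_{\rm III}})$. Moreover, $\mathbb P(T_n\le c(\log n)^{\Delta_{\rm III}})\to0$ for some $c>0$.*

For the next statement, let $(w_x)$ be i.i.d. with $\mathbb P(w_x\ge z)=z^{-\nu}$ for $z\geq1$, and fix $\lambda>0$. The *scale-free percolation* graph $G$ contains all nearest-neighbor edges. Given the weights, it contains each other edge independently with probability $\min\{1,\lambda(w_xw_y/|x-y|^d)^s\}$.

**Corollary 2.3 (Scale-free percolation).** *Let $1<s<2$ and $\nu>2$. There are $0<c<C<\infty$ such that the graph distance satisfies*
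$$\mathbb P\big(c(\log|y|)^{\Delta_s}\le d_G(0,y)\le C(\log|y|)^{\Delta_s}\big)\longrightarrow1\qquad(|y|\to\infty).$$
*The lower bound also holds for first-passage percolation on $G$ with i.i.d. exponential edge lengths.*

In [LLPS24] the lower bounds have $s$ replaced, up to an $\varepsilon$, by $s\wedge(\nu-1)$ for graph distance and by $s\wedge(\nu/2)$ for passage times.

## 3. Main Results II: Polynomial Regimes

### 3.1. Regimes $\rm IV_E$ and $\rm IV_H$: the power-law regime

We first define the limit. Let $\mathcal X=\{(y,z,w)\in\mathbb R^d\times\mathbb R^d\times[0,\infty):y\ne z\}$. A point of $\mathcal X$ represents an edge from $y$ to $z$ of cost $w$. Define a point process $\Pi$ on $\mathcal X$ as follows.

- *Edge case: $\gamma>\theta$ and* (E′). Take a Poisson process with intensity
$$\tfrac12c_\omega(\mathbb EV^\theta)^2\,|y-z|^{-\alpha\theta}\,\theta w^{\theta-1}\,dy\,dz\,dw,$$
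and add the reversal $(z,y,w)$ of each point.
- *Hub case: $\gamma<\theta$ and* (H′). Take a Poisson process $\{(y_i,v_i)\}$ on $\mathbb R^d\times(0,\infty)$ with intensity $c_V\gamma v^{-\gamma-1}dy\,dv$, and independent noises $\omega_{ij}=\omega_{ji}$ with the law of $\omega$. The points of $\Pi$ are $(y_i,y_j,|y_i-y_j|^\alpha\omega_{ij}/(v_iv_j))$ for $i\ne j$.

A *chain* is a finite sequence $(y_i,z_i,w_i)_{i=1}^k$ of points of a configuration, with $k\ge0$. Its *cost* is $\sum w_i$. Its *gap sum* is $\sum_{i=0}^k|y_{i+1}-z_i|^{\Delta_{\rm IV}}$, where $z_0=0$ and $y_{k+1}=x$. Let $\mathfrak D_\delta(x)$ be the infimum of the costs of chains in $\Pi$ with gap sum less than $\delta$. Put
$$\mathfrak D(x)=\sup_{\delta>0}\mathfrak D_\delta(x).$$

**Theorem 3.1 (Scaling limit in Regime IV).** *Let $2q<\alpha<2q+1$.*

(i) *$\log T_n/\log n\to\Delta_{\rm IV}$ in probability.*

(ii) *If $\gamma>\theta$ and* (E) *holds, or $\gamma<\theta$ and* (H) *holds, then $T_n=\Theta_{\mathbb P}(n^{\Delta_{\rm IV}})$.*

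(iii) *In the edge case and in the hub case, $0<\mathfrak D(x)<\infty$ a.s. and $n^{-\Delta_{\rm IV}}T_n\Rightarrow\mathfrak D(x)$.*

### 3.2. Regimes $\rm V_E$ and $\rm V_H$: the linear regime

**Theorem 3.2 (Shape theorem in Regime V).** *Let $\alpha>2q+1$. There is a deterministic norm $\mu$ on $\mathbb R^d$ such that*
$$\frac{T(0,y)-\mu(y)}{|y|}\longrightarrow0\quad\text{in probability as }|y|\to\infty .$$
*If $\mathbb EV^{-d}<\infty$, the convergence is almost sure. If $\mathbb EV^{-d}=\infty$, then $\limsup_{|y|\to\infty}T(0,y)/|y|=\infty$ a.s.*

## 4. Auxiliary Lemmas

For $\eta<\theta$, (A2) gives $\mathbb P(\omega\le t)\le Ct^\eta$ for all $t>0$. If $\alpha>q$, we may take $d/\alpha<\eta<\gamma\wedge\theta$ and obtain
$$\mathbb P(W_{xy}\le t)\le Ct^\eta|x-y|^{-\alpha\eta}.\tag{4.1}$$
Almost surely, then, all costs are positive, and each vertex meets only finitely many edges below any given cost. We also use the following fact for nonnegative $Y$:
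$$\mathbb P(Y\le t)\le At^\eta\ \text{ for all }t>0\quad\Longrightarrow\quad\mathbb Ee^{-\lambda Y}\le\Gamma(1+\eta)A\lambda^{-\eta}.\tag{4.2}$$

The first lemma is a form of [CDK26, Lemma 4.2]. It does not need (A1).

**Lemma 4.1 (Path counting).** *Suppose $\alpha\theta>d$ and $\mathbb EV^p<\infty$ for some $p>2d/\alpha$. For large $\lambda$,*
$$\mathbb E\sum_\pi e^{\#\pi-\lambda W_\pi}\le1,$$
*where the sum is over paths from $0$ with at least one edge.*

*Proof.* Take $d/\alpha<\eta<\theta\wedge(p/2)$. Apply (4.2) to each edge given $\mathcal F_V$. Each vertex meets at most two edges of $\pi$, so
$$\mathbb Ee^{-\lambda W_\pi}\le\prod_{e\in\pi}C\lambda^{-\eta}|e|^{-\alpha\eta}.$$
Since $\alpha\eta>d$, paths with $k$ edges contribute at most $(C\lambda^{-\eta})^k$ to the sum. ∎

The next lemma is the splitting argument of van den Berg and Kesten [vdBK85]. A *pattern* consists of finitely many of the variables $V_x,\omega_e$, a color in $\{0,1,2,\dots\}$ for each, and a Borel condition on their values. The condition must be preserved when weights increase and noises decrease.

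**Lemma 4.2 (Decoupling).** *Consider a countable family of patterns. The probability that some pattern is satisfied does not decrease if each pattern reads its variables of color $i$ from the $i$-th of a sequence of independent copies of the environment. This remains true if some weights are fixed constants.*

*Proof.* By monotone convergence we may assume that the family is finite. Replace the variables by their copies one at a time. When treating a variable $\xi$, condition on all variables other than $\xi$ and its copies $\xi^{(i)}$. If a pattern not involving $\xi$ is satisfied, nothing changes.

Otherwise, let $I_i$ be the set of values that satisfy some pattern in which $\xi$ has color $i$. These sets are half-lines pointing in the same direction, so they are nested. Hence
$$\mathbb P\Big(\xi\in\bigcup_iI_i\Big)=\max_i\mathbb P(\xi\in I_i)\le\mathbb P(\xi^{(i)}\in I_i\text{ for some }i).\qquad∎$$

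**Lemma 4.3 (Local connections).** *For $p\ge1$ and $1\le a\le a'$,*
$$\|T(x^{[a]},y^{[a']})\|_p\le C_p\,a^{-2}\big(|x-y|+\mathbb P(V\ge a')^{-1/d}\big)^\alpha .$$
*Also $\mathbb E\,T(x,x^*)^p\le C_p\,\mathbb EV^{-p}$.*

*Proof.* Fix an integer $\ell>p/\zeta$. Let $R$ be the least radius for which $B(x,R)$ and $B(y,R)$ both contain $\ell+2$ vertices of weight at least $a'$. By the binomial lower tail, every moment of $R\,\mathbb P(V\ge a')^{1/d}$ is bounded uniformly in $a'$.

Write $u=x^{[a]}$ and $v=y^{[a']}$, and assume $u\neq v$. Choose, using only the weights, distinct $z_1,\dots,z_\ell\in B(x,R)\setminus\{u,v\}$ of weight at least $a'$. Then
$$T(u,v)\le Ca^{-2}(|x-y|+R)^\alpha\min_{i\le\ell}(\omega_{uz_i}+\omega_{z_iv}).$$
Given $\mathcal F_V$, the minimum has tail at most $Ct^{-\ell\zeta}$, hence a bounded $p$-th moment.

For the last claim we may assume $V_x<1$, since otherwise $x^*=x$. Use the same paths with $a'=1$, $u=x$ and $v=x^*$. The factor $a^{-2}$ becomes $V_x^{-1}$, and $R$ is independent of $V_x$ given $\{V_x<1\}$. ∎

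## 5. Two Multiscale Estimates

For $0<\bar q<\alpha/2$, put $\bar\Delta=\alpha-2\bar q$. We use two one-sided conditions.

- **(L)** Either $\mathbb P(\omega\le t)\ge ct^{d/\bar q}$ for $t\le1$, or $\mathbb P(V\ge v)\ge cv^{-d/\bar q}$ for $v\ge1$.
- **(U)** $\mathbb P(\omega\le t)\le Ct^\eta$ for all $t>0$, where either $\eta=d/\bar q$ and $\mathbb EV^\eta<\infty$, or $\eta>d/\bar q$ and $\mathbb P(V\ge v)\le Cv^{-d/\bar q}$ for all $v>0$.

By (A1) and (A2), (L) holds for all $\bar q<q$ and (U) holds for all $\bar q>q$. Under the tail hypotheses of Theorem 3.1(ii), both hold with $\bar q=q$.

### 5.1. Upper bounds without loss

**Proposition 5.1.**

(i) *Under* (L), *$\mathbb E\,T(x^*,y^*)\le C(1+|x-y|)^{\bar\Delta}$.*

(ii) *If $\mathbb P(\omega\le t)\ge ct^\vartheta$ for $t\le1$ and $s=\alpha\vartheta/d\in(1,2)$, then $\mathbb E\,T(x^*,y^*)\le C(\log(2+|x-y|))^{\Delta_s}$.*

*Proof.* **Step 1: hub chains.** Suppose the second alternative in (L) holds. Put $a_j=2^{j\bar q}$, and let $k\geq0$ be least with $2^k\ge|x-y|$. Lemma 4.3 gives
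$$\mathbb E\,T(x^{[a_j]},x^{[a_{j+1}]})\le C2^{j\bar\Delta},\qquad\mathbb E\,T(x^{[a_k]},y^{[a_k]})\le C2^{k\bar\Delta}.$$
The first bound also holds with $y$ in place of $x$. Summing over $j<k$ proves (i) in this case. From now on assume $\mathbb P(\omega\le t)\ge ct^\vartheta$ for $t\le1$, where $\vartheta=d/\bar q$ in part (i).

**Step 2: independent layers.** Fix radii $1\le r_0\le\dots\le r_k$. Fix $\rho_0=\frac12$ and $\rho_1,\dots,\rho_k>0$ with $\sum_{j\geq0}\rho_j\le1$. In layer $j$, *mark* each vertex with probability $1-\mathbb P(V<1)^{\rho_j}\ge c\rho_j$. Give each edge a noise $\omega^{(j)}_e$ with $\mathbb P(\omega_e^{(j)}>t)=\mathbb P(\omega>t)^{\rho_j}$. All these choices are independent. They can be coupled to the model so that marked vertices have weight at least $1$ and $\omega_e\le\min_j\omega_e^{(j)}$.

Let $S_j(x,y)$ be the infimum of $\sum_e|e|^\alpha\min_{i\le j}\omega_e^{(i)}$ over walks from $x$ to $y$ whose interior vertices are each marked in some layer $i\le j$. Then $T(x,y)\le S_j(x,y)$ whenever $V_x,V_y\ge1$. Put
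$$m_j=\sup_{|x-y|_\infty\le r_j}\|S_j(x,y)\|_2 .$$
The proof of Lemma 4.3, applied in layer $0$, gives $\|S_0(x,y)\|_2\le C(1+|x-y|)^\alpha$.

**Step 3: the recursion.** Let $N_j=\rho_j^3r_{j-1}^{2d}$. We claim that
$$m_j\le2m_{j-1}+Cr_j^\alpha N_j^{-1/\vartheta}.\tag{5.1}$$
If $N_j$ is below any fixed constant, this follows from $S_j\le S_0$. So assume that $N_j$ is large.

Consider the points of $B(x,r_{j-1})$ with even first coordinate, and those of $B(y,r_{j-1})$ with odd first coordinate. Except with probability $2e^{-c\rho_jr_{j-1}^d}$, each set contains at least $c\rho_jr_{j-1}^d$ vertices marked in layer $j$. On this event choose a marked pair $(u,v)$, one from each set, minimizing $\omega^{(j)}_{uv}$.

The minimum exceeds $t$ with conditional probability at most $\mathbb P(\omega>t)^{cN_j}$. Using the lower-tail bound for $t\le1$ and $\mathbb E\omega^\zeta<\infty$ for $t>1$, its $L^2$ norm is at most $CN_j^{-1/\vartheta}$. Moreover,
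$$S_j(x,y)\le S_{j-1}(x,u)+Cr_j^\alpha\omega^{(j)}_{uv}+S_{j-1}(v,y),$$
and $(u,v)$ is independent of the layers below $j$. On the exceptional event use $S_0$, which is independent of that event. This contributes at most $Cr_j^\alpha e^{-c\rho_jr_{j-1}^d}\le Cr_j^\alpha N_j^{-1/\vartheta}$ in $L^2$. Minkowski's inequality proves (5.1).

**Step 4: choice of scales.** For (ii), take $r_j=\exp\{(2/s)^j\}$ and $\rho_j=1/(4j^2)$. Then $r_j^\alpha=r_{j-1}^{2d/\vartheta}$, so
$$m_k\le C2^k\Big(1+\sum_{j\geq1}2^{-j}j^{6/\vartheta}\Big)\le C(\log r_k)^{\Delta_s}.$$
For (i), take $r_j=K^j$ and $\rho_j=2^{j-k-2}$, where $K^{\bar\Delta}>2^{1+3/\vartheta}$. Then
$$m_k\le C2^k+C\sum_{j=1}^k2^{(k-j)(1+3/\vartheta)}K^{j\bar\Delta}\le Cr_k^{\bar\Delta}.$$
Thus $\|T(u,v)\mathbf 1\{V_u,V_v\ge1\}\|_2$ obeys the asserted bound for all deterministic $u,v$. Since $\mathbb P(x^*=u,y^*=v)\le Ce^{-c|u-x|-c|v-y|}$, Cauchy–Schwarz and summation over $u,v$ finish the proof. ∎

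The law of $T(y,y^*)$ does not depend on $y$, and this variable is finite. Hence each bound in Proposition 5.1 gives the corresponding $O_{\mathbb P}$ bound for $T_n$.

### 5.2. Lower bounds by renormalization

In this subsection assume (U), and fix $\beta$ with $d/\alpha<\beta<d/(2\bar q)$. For a ball $Q$ of radius at most $3L$, where $L\geq1$, set
$$\widehat V_Q=L^{-\bar q}\Big(\sum_{u\in Q}V_u^\eta\Big)^{1/\eta}.$$

**Lemma 5.2 (Block estimates).** *Uniformly in $L$, in such balls $Q,Q'$, and in $z,r,t>0$,*
$$\mathbb P(\widehat V_Q>z)\le Cz^{-d/\bar q},\tag{5.2}$$
$$\mathbb P\big(\exists u\in Q,v\in Q':|u-v|\ge rL,\ W_{uv}\le tL^{\bar\Delta}\,\big|\,\mathcal F_V\big)\le C\big(t\,\widehat V_Q\widehat V_{Q'}r^{-\alpha}\big)^\beta,\tag{5.3}$$
$$\mathbb P\big(\exists u\in Q,v\in\mathbb Z^d:|u-v|_\infty\ge L,\ W_{uv}\le tL^{\bar\Delta}\big)\le Ct^\beta.\tag{5.4}$$
*Estimate* (5.3) *also holds if the weights in $Q$ and $Q'$ come from different environments.*

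*Proof.* If $\eta=d/\bar q$, then (5.2) is Markov's inequality. Otherwise, some weight in $Q$ exceeds $h=zL^{\bar q}$ with probability at most $Cz^{-d/\bar q}$. For the truncated weights, use Markov's inequality and $\mathbb E[V^\eta;V\le h]\le Ch^{\eta-d/\bar q}$.

A union bound gives (5.3) with exponent $\eta$. Since a probability is at most one, the exponent may be lowered to $\beta$.

For (5.4), cover $\mathbb Z^d$ by balls $Q'$ of radius $L$ and sum (5.3). Here $\mathbb E(\widehat V_Q\widehat V_{Q'})^\beta\le C$ by (5.2) and Cauchy–Schwarz. The sum converges because $\alpha\beta>d$. ∎

Define
$$X_L(z)=\min\{W_\pi/\operatorname{sp}(\pi):\pi\subset B(z,3L),\ \operatorname{sp}(\pi)\ge L\},\qquad X_L=X_L(0).$$

**Proposition 5.3 (Crossing costs).**

(i) *If $\bar\Delta<1$, there is an integer $K\geq2$ such that $\mathbb P(X_L<\delta L^{\bar\Delta-1})\le C\delta^\beta$ for all $L=K^j$, $j\geq0$, and all $\delta>0$. Moreover, $\mathbb P(\tau_L(0)<\delta L^{\bar\Delta})\le C\delta^\beta$ for all $L\ge1$.*

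(ii) *If $\bar\Delta>1$, there are $c>0$ and $L_j\to\infty$ with $\mathbb P(\tau_{L_j}(0)<cL_j)\to0$.*

*Proof.* **Step 1: one change of scale.** Let $K>12$ and $L$ be integers, and let $0<a'\le(1-12/K)a$. We claim that
$$\mathbb P(X_{KL}<a')\le CK^d(a'KL^{1-\bar\Delta})^\beta+CK^{2d}\,\mathbb P(X_L<a)^2.\tag{5.5}$$
Call $z\in L\mathbb Z^d\cap B(0,3KL)$ *bad* if $X_L(z)<a$. By (5.4) and independence of disjoint balls, the following hold outside an event whose probability is at most the right side of (5.5):

- every edge in $B(0,3KL)$ of $\ell_\infty$ length above $L$ costs at least $6a'KL$;
- any two bad points are within $\ell_\infty$ distance $6L$.

Let $\pi\subset B(0,3KL)$ have span at least $KL$. If it uses an edge longer than $L$, then $W_\pi\ge a'\operatorname{sp}(\pi)$. Suppose it does not. Let $U$ be the union of the balls $B(z,L)$ over bad $z$. Its diameter is at most $8L$.

Any subpath $\pi'$ avoiding $U$ can be cut greedily into pieces of span in $[L,2L)$ and a remainder of span less than $L$. Each piece lies in $B(z,3L)$ for some $z$ that is not bad. So $W_{\pi'}\ge a(\operatorname{sp}(\pi')-L)$. Apply this before the first visit to $U$ and after the last, or to all of $\pi$ if it avoids $U$. We get
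$$W_\pi\ge a(\operatorname{sp}(\pi)-12L)\ge a'\operatorname{sp}(\pi).$$
This proves (5.5). Note also that $\mathbb P(X_1<a)\le Ca^\beta$ by (5.4).

**Step 2: iteration.** For (i), fix $K$ with $K^{\bar\Delta-1}\le1-12/K$. Let $u_j=\mathbb P(X_{K^j}<\delta K^{j(\bar\Delta-1)})$. For a constant $C_1$ independent of $\delta$, we have $u_0\le C_1\delta^\beta$ and $u_{j+1}\le C_1\delta^\beta+C_1u_j^2$. For small $\delta$, induction gives $u_j\le2C_1\delta^\beta$. Enlarging the constant covers all $\delta$.

For (ii), put $K_j=2^{j+6}$, $L_0=1$, $L_{j+1}=K_jL_j$ and $a_{j+1}=(1-12/K_j)a_j$. Then $a_j\ge a_0/2$. The numbers $u_j=\mathbb P(X_{L_j}<a_j)$ satisfy
$$u_{j+1}\le Ca_0^\beta\,2^{j(d+\beta)}L_j^{-(\bar\Delta-1)\beta}+C4^{dj}u_j^2 .$$
The sequence $L_j$ grows faster than exponentially. Choosing first $\varepsilon$ and then $a_0$ small, induction gives $u_j\le\varepsilon4^{-dj}$.

**Step 3: exit times.** Stop a path from $0$ when it first leaves $B(0,L)$. Either its last edge has $\ell_\infty$ length at least $L$, or it lies in $B(0,2L)$ and costs at least $LX_L$. Step 2 and (5.4) give the claims about $\tau_L(0)$ along the chosen scales. In (i), monotonicity extends the bound to all $L$. ∎

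## 6. Proofs for Regime II

*Proof of Theorem 2.1.* **Step 1: the lower bound.** Fix $R$ and let $|y|_\infty>2R$. A path from $0$ to $y$ with no edge between $B(0,R)$ and $B(y,R)$ costs at least $\tau_R(0)+\tau_R(y)$. By (4.1), the cheapest edge between these balls has cost tending to infinity in probability. Letting $R\to\infty$ shows that $\mathbb P(T(0,y)<\tau(0)+\tau(y)-\varepsilon)\to0$ for each $\varepsilon>0$.

**Step 2: reaching a hub.** Fix a large $K$. Call a vertex *heavy* if its weight is at least $K$, and *light* otherwise. Lemma 4.1, applied to $V\wedge K$, shows that only finitely many light paths from $z$ have cost below a given level. By (4.1), the same holds if the last vertex may be heavy.

There is therefore a cheapest path from $z$ that ends at a heavy vertex and is otherwise light. Call its endpoint $h(z)$, breaking ties lexicographically. For $t>\tau(z)$ there are infinitely many paths from $z$ of cost less than $t$, so one of them meets a heavy vertex. Hence
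$$T(z,h(z))\le\tau(z).\tag{6.1}$$

Choose $\gamma'>\gamma$ and $\phi>1$ with $c_0:=2-\phi\alpha\gamma'/d>0$. Put $K_j=K^{\phi^j}$ and $r_j=K_j^{\gamma'/d}$. Call $z$ *regular* if, for every $j\ge1$, the ball $B(z,r_j)$ contains a vertex of weight at least $K_j$.

**Step 3: $h(0)$ is regular with probability tending to one as $K\to\infty$.** Write $V_z=\psi(\xi_z)$. Here $\psi$ is nondecreasing, and $\xi_z$ is the largest point of a Poisson process with intensity $u^{-2}du$ on $(0,\infty)$, independently for each $z$. Fix $\rho\in(0,1)$. Color each point $u$ with $\psi(u)\ge K$ red with probability $\rho$. Define $V^-$ using the largest non-red points, and let $h^-$ be $h(0)$ computed from $V^-$.

With probability $1-\rho$ the largest point at $h(0)$ is not red. In that case $h^-=h(0)$. Indeed, the optimal path keeps its cost under $V^-$. Every competitor under $V^-$ has an initial segment that is a competitor under $V$ of no greater cost, and of smaller cost if the segment is proper.

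The red points are independent of $h^-$. Each vertex carries a red point with $\psi\ge K_j$ with probability at least $\rho\,\mathbb P(V\ge K_j)$. For large $K$, (A1) therefore gives
$$\mathbb P(h(0)\text{ is not regular})\le\rho+\sum_{j\ge1}\exp\{-c\rho K_j^{(\gamma'-\gamma)/2}\}.$$
Let $K\to\infty$ and then $\rho\downarrow0$.

**Step 4: joining two hubs.** Condition on all weights and on the noises of edges with a light endpoint. This determines $z_0=h(0)$ and $z_0'=h(y)$. The noises between heavy vertices remain i.i.d.

If $z_0$ and $z_0'$ are regular, choose $z_j\in B(z_0,r_j)$ and $z_j'\in B(z_0',r_j)$ of weight at least $K_j$. Let $k$ be least with $r_k\ge|z_0-z_0'|_\infty$. Follow $z_0,\dots,z_k,z_k',\dots,z_0'$, omitting steps that do not move.

A step whose smaller index is $j$ has length at most $3dr_{j+1}$, so it costs at most $CK_j^{-c_0}$ times its noise. That noise exceeds $K_j^{c_0/2}$ with probability at most $CK_j^{-c_0\zeta/2}$. There are at most two steps for each $j$. Hence $T(h(0),h(y))\to0$ in probability as $K\to\infty$, uniformly in $y$. With (6.1), this gives the upper bound.

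Finally, the i.i.d. environment is mixing under translations. So $\tau(0)$ and $\tau(y)$ are asymptotically independent. ∎

## 7. Proofs for Regime III

Let $\widetilde T$ be the first-passage metric with edge costs $\lceil W_e\rceil\ge1$.

**Proposition 7.1.** *Suppose $\alpha\gamma>2d$ and $\mathbb P(\omega\le t)\le Ct^\vartheta$ for all $t>0$, where $s=\alpha\vartheta/d\in(1,2)$. Put $b=1/\Delta_s$. For $y\ne0$ and $t\ge1$,*
$$\mathbb P(\widetilde T(0,y)\le t)\le C|y|^{-d}e^{Ct^b},\qquad\mathbb P(T(0,y)\le t)\le e^{-t}+C|y|^{-d}e^{Ct^b}.$$

*Proof.* Replacing $V$ by $V\vee1$ only lowers passage times, so assume $V\ge1$. Put $D_u=V_u^{d/\alpha}$, so that $V_u^\vartheta=D_u^s$. Let $D$ have the law of $D_0$, and fix $g>2$ with $\mathbb ED^g<\infty$. For integers $t\ge0$ and reals $h,h'\ge1$, define
$$Z_t=\sum_{u:\,\widetilde T(0,u)\le t}D_u^s,\qquad M_t(h)=\mathbb E\big[Z_t^{1/s}\,\big|\,D_0=h\big],$$
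$$F_t(h,h')=\sum_{y\ne0}\mathbb P\big(\widetilde T(0,y)\le t\,\big|\,D_0=h,\ D_y=h'\big).$$
Conditioning means that the indicated weights are set to the given values. Note that $M_0(h)=h$.

**Step 1: splitting at a long edge.** Let $t\geq1$. A path from $0$ to $y$ of rounded cost at most $t$ has at most $t$ edges. So it has an edge $uv$ with $|u-v|\ge|y|/t$ and $W_{uv}\le t$. The part from $0$ to $u$ and the part from $v$ to $y$ have rounded costs at most $t_1$ and $t_2$, for some $t_1+t_2=t-1$.

For fixed $t_1,t_2$, apply Lemma 4.2. Use one color for the vertices and edges of the first part, another for those of the second, and a third for $\omega_{uv}$. No pattern reads the weight of $y$ in the first copy or of $0$ in the second, so these may be resampled. A union bound over $u,v$, conditional on the first two copies, gives
$$\mathbb P(\widetilde T(0,y)\le t\mid D_0=h,D_y=h')\le\sum_{t_1+t_2=t-1}\mathbb E\min\big\{1,\ Ct^{\vartheta+sd}|y|^{-sd}Z_{t_1}Z'_{t_2}\big\}.$$
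Here $Z$ and $Z'$ are independent, with root values $h$ and $h'$. Their laws do not depend on $y$.

For $z\ge0$ we have $\min\{1,z\}\le z^{1/s}$. Since $s>1$, we also have $\sum_{y\ne0}\min\{1,z|y|^{-sd}\}\le Cz^{1/s}$. With $A=1+d+\vartheta/s$, it follows that
$$\mathbb P(\widetilde T(0,y)\le t\mid D_0=h,D_y=h')\le Ct^A|y|^{-d}\max_{t_1+t_2=t-1}M_{t_1}(h)M_{t_2}(h'),\tag{7.1}$$
$$F_t(h,h')\le Ct^A\max_{t_1+t_2=t-1}M_{t_1}(h)M_{t_2}(h').\tag{7.2}$$

**Step 2: light and heavy vertices.** Fix $H\ge0$. Split $Z_t$ into the root term, the terms with $D_u\le H$, and the terms with $D_u>H$. Use subadditivity of $z^{1/s}$, applying it term by term in the last group. Use Jensen's inequality for the middle group. This gives
$$M_t(h)\le h+\mathbb E\big[D^sF_t(h,D);D\le H\big]^{1/s}+\mathbb E\big[DF_t(h,D);D>H\big].\tag{7.3}$$
Taking $H=0$ and using (7.2) and $\mathbb ED^2<\infty$, induction gives finite constants $C_t$ with
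$$M_t(h)\le C_th.\tag{7.4}$$

**Step 3: the induction hypothesis.** Note that $0<b<1$ and $2^{1-b}=s$. Choose $0<\epsilon\le b(1-b)$ with $1-\epsilon/b\ge2/g$, and put
$$f(r)=r^b-\epsilon\log r,\qquad r\ge1.$$
Then $f$ is increasing and concave, $f(1)=1$, and $f(r)\ge(2/g)r^b$. For a constant $\kappa$, define the head start $a(h)\ge1$ by
$$e^{\kappa f(a(h))}=e^\kappa h.$$
We claim that, for large $\kappa$,
$$M_t(h)\le e^{\kappa f(t+a(h))}\qquad\text{for all }t\ge0,\ h\ge1.\tag{7.5}$$
Below we choose $t_0$ independently of $\kappa$. By (7.4), the claim holds for $t\le t_0$ once $e^\kappa\ge\max_{t\le t_0}C_t$.

Let $t>t_0$, and assume (7.5) at all smaller times. Write $a=a(h)$, $a'=a(D)$ and $r=t+a$. Use (7.3) with $H=e^{\kappa(f(r)-1)}$, so that $D\le H$ exactly when $a'\le r$. By (7.2),
$$F_t(h,D)\le Cr^A\max_{t_1+t_2=t-1}e^{\kappa[f(t_1+a)+f(t_2+a')]}.\tag{7.6}$$
We show that each term of (7.3) is at most $\frac13e^{\kappa f(r)}$. For the first, this holds when $\kappa\ge2$. No constant $C$ in Steps 4 and 5 depends on $\kappa$.

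**Step 4: the heavy term.** If $a'>r$, concavity gives $f(t_2+a')-f(a')\le f(r)-f(r-t_2)$. Since $t_1+a\le r-t_2$, we get
$$f(t_1+a)+f(t_2+a')\le f(r)+f(a').$$
By (7.6), the last term of (7.3) is at most
$$Cr^Ae^{\kappa f(r)}e^\kappa\,\mathbb E[D^2;D>H]\le Cr^Ae^{\kappa[1-(g-2)(f(r)-1)]}\,e^{\kappa f(r)}.$$
Since $g>2$, this is at most $\frac13e^{\kappa f(r)}$ for all $\kappa\ge1$ and $r\geq t_0$, provided $t_0$ is large.

**Step 5: the light term.** For $0\le a'\le r$,
$$s(r+a')^b\le sr^b+(2-s)(a')^b.\tag{7.7}$$
Indeed, $z\mapsto(r+z^{1/b})^b$ is convex, being the $\ell_{1/b}$ norm of $(r^b,z)$. With $z=(a')^b$, equality holds in (7.7) at $z=0$ and at $z=r^b$.

Concavity of $f$ and (7.7) now give
$$\begin{aligned}f(t_1+a)+f(t_2+a')&\le2f\Big(\frac{r+a'}2\Big)\le s(r+a')^b-2\epsilon\log(r/2)\\&\le sf(r)+(2-s)(a')^b-(2-s)\epsilon\log r+1 .\end{aligned}$$
Furthermore, $e^{\kappa(a')^b}\le(e^\kappa D)^{g/2}$ and $s+(2-s)g/2\le g$. By (7.6) and $\mathbb ED^g<\infty$,
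$$\mathbb E[D^sF_t(h,D);D\le H]\le Cr^Ae^{\kappa[g+1-(2-s)\epsilon\log r]}\,e^{s\kappa f(r)}.$$
For $t_0$ large, the square bracket in the exponent is at most $-\frac12(2-s)\epsilon\log r$. For $\kappa\ge2(A+1)/((2-s)\epsilon)$, the factor in front of $e^{s\kappa f(r)}$ is then at most $C/r$. This is at most $3^{-s}$ when $t_0$ is large. We have proved (7.5).

**Step 6: conclusion.** Since $f(t+a)\le f(a)+t^b$, (7.5) gives $M_t(h)\le he^{\kappa(1+t^b)}$. Insert this in (7.1) and integrate over $h,h'$. This proves the first assertion.

By Lemma 4.1, with probability at least $1-e^{-t}$ every path from $0$ satisfies $\#\pi\le\lambda W_\pi+t$. On this event $\widetilde T(0,y)\le(1+\lambda)T(0,y)+t$. The second assertion follows from the first. ∎

*Proof of Theorem 2.2.* Under (E), apply Propositions 5.1(ii) and 7.1 with $\vartheta=\theta$. In the latter take $t=c(\log n)^{\Delta_{\rm III}}$ with $c$ small. Without (E), use $\vartheta>\theta$ for the upper bound and $\vartheta<\theta$ for the lower bound, and let $\vartheta\to\theta$. ∎

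*Proof of Corollary 2.3.* Take $\alpha=sd$, $V_x=w_x^s$, and $\omega$ uniform on $[0,1/\lambda']$, where $\lambda'=\lambda\vee1$. Then $\theta=1$ and $\alpha\gamma=\nu d>2d$, and
$$\mathbb P(W_{xy}\le t\mid\mathcal F_V)=\min\{1,\lambda't(w_xw_y/|x-y|^d)^s\}.$$
We can thus couple so that every edge of $G$ has $W_e\le1$, which gives $\widetilde T\le d_G$. We can also couple so that $W_e$ is at most the exponential length of $e$ for every $e\in G$. Proposition 7.1 gives both lower bounds.

For the upper bound, $G$ contains long-range percolation with all nearest-neighbor edges and connection probabilities $1-\exp(-\lambda|x-y|^{-sd})$. In that graph the distance from $0$ to $y$ is at most $C(\log|y|)^{\Delta_s}$ with probability tending to one [BL19, Theorem 1.1]. ∎

## 8. Proofs for Regimes $\rm IV_E$ and $\rm IV_H$

*Proof of Theorem 3.1(i) and (ii).* For (ii), apply Propositions 5.1(i) and 5.3(i) with $\bar q=q$. For (i), apply them with $\bar q\uparrow q$ and $\bar q\downarrow q$, respectively. ∎

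For the rest of this section we are in the edge case or the hub case. We take $\bar q=q$ and write $\Delta=\Delta_{\rm IV}$.

### 8.1. The macroscopic edges

Let $\Pi_n$ consist of the points $(u/n,v/n,n^{-\Delta}W_{uv})$ with $u\ne v$. For an integer $N\geq2$, define $\Pi_n^N$ in the same way, using only vertices outside $N\mathbb Z^d$ with weight at least $1/N$.

**Lemma 8.1.** *In the vague topology on $\mathcal X$, $\Pi_n\Rightarrow\Pi$ and $\Pi_n^N\Rightarrow\Pi^N$. Here $\Pi^N$ is $\Pi$ with all costs multiplied by a constant $\sigma_N$, and $\sigma_N\to1$ as $N\to\infty$.*

*Proof.* We use the Poisson limit theorem for null arrays [Kal17, Chapter 4]. A sum of independent point processes, each having at most one point and a uniformly vanishing chance of meeting any compact set, converges to a Poisson process if the intensities converge vaguely.

*Edge case.* Since $\mathbb EV^\theta<\infty$, almost surely $\max_{u\in B(0,Mn)}V_u=o(n^q)$ for each $M$, and
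$$n^{-d}\sum_uV_u^\theta\,\delta_{u/n}\longrightarrow\mathbb EV^\theta\,dy\quad\text{vaguely}.$$
By (E′), uniformly on compact subsets of $\mathcal X$ with $w>0$,
$$\mathbb P(W_{uv}\le wn^\Delta\mid\mathcal F_V)=(1+o(1))\,c_\omega w^\theta\,n^{-2d}(V_uV_v)^\theta\,|u/n-v/n|^{-\alpha\theta}.$$
Orient each edge by a fair coin, apply the Poisson limit theorem given $\mathcal F_V$, and add reversals. For $\Pi_n^N$, the constant $\mathbb EV^\theta$ is replaced by $(1-N^{-d})\mathbb E[V^\theta;V\ge1/N]$. This amounts to multiplying costs by a constant that tends to one.

*Hub case.* By (H′), the points $(u/n,V_u/n^q)$ converge to $\{(y_i,v_i)\}$. For each $\varepsilon>0$, the edges with both rescaled weights above $\varepsilon$ therefore converge to the corresponding part of $\Pi$.

Fix a compact subset of $\mathcal X$, and take $\gamma<\eta<\theta$. Given $\mathcal F_V$, the expected number of other points of $\Pi_n$ in this set is at most
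$$C\sum_{u\in B(0,Mn)}(V_u/n^q)^\eta\mathbf 1\{V_u\le\varepsilon n^q\}\cdot\sum_{v\in B(0,Mn)}(V_v/n^q)^\eta$$
for some $M$. The first sum has mean at most $C\varepsilon^{\eta-\gamma}$. The second is tight by (5.2). The same estimate holds for $\Pi$, and also shows that $\Pi$ is locally finite. Let $\varepsilon\downarrow0$.

For $\Pi_n^N$, the intensity of hubs is multiplied by $1-N^{-d}$. Thus $\sigma_N=(1-N^{-d})^{-2/\gamma}$. ∎

### 8.2. The skeleton of a path

Fix $0<\kappa<\Delta\wedge(1-\Delta)$, and then $\beta$ with $d/(\alpha-\kappa)<\beta<d/(2q)$. The results of Section 5.2 apply, with this $\beta$, to the models with distance exponents $\alpha\pm\kappa$. Let $K$ be given by Proposition 5.3(i) for the exponent $\alpha+\kappa$. For $L\in\{1,K,K^2,\dots\}$, define the share of the cost assigned to scale $L$ by
$$W_e^L=W_e\min\{|e|/L,\ L/|e|\}^\kappa,\qquad W^L_\pi=\sum_{e\in\pi}W_e^L .$$
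Summing two geometric series gives
$$\sum_LW_\pi^L\le CW_\pi.\tag{8.1}$$

Let $\pi$ be a path from $x_0=0$. Let $x_{i+1}$ be its first vertex after $x_i$ that lies outside $B(x_i,2L)$, and let $e_i$ be the edge by which it enters $x_{i+1}$. Let $x_k$ be the last vertex so defined, and write $k_L(\pi)=k$. Removing the edges $e_i$ leaves vertex-disjoint pieces $\pi_0,\dots,\pi_k$, with $\pi_i\subset B(x_i,2L)$.

Call $e_i$ *long* if its $\ell_\infty$ length exceeds $L$. If $e_i$ is not long, then $\operatorname{sp}(\pi_i)\ge L$ and $|x_{i+1}-x_i|_\infty\le3L$.

**Lemma 8.2 (Skeleton estimate).** *There are $\lambda,C$ such that, for all these $L$ and all $m\ge1$,*
$$\mathbb P\big(\exists\pi\text{ from }0:\ k_L(\pi)\ge\lambda L^{-\Delta}W_\pi^L+m\big)\le Ce^{-m}.$$

*Proof.* Choose $z_i\in\mathbb Z^d$ with $|x_i-Lz_i|_\infty\le L$ by a fixed rule, with $z_0=0$. Then $\pi_i\subset Q_i:=B(Lz_i,3L)$. Fix $k\geq1$, the sequence $(z_i)$, and the set $I$ of indices of long edges. For $i\notin I$ we have $|z_{i+1}-z_i|_\infty\le5$. For $i\in I$ we have $|e_i|\ge cL(1+|z_{i+1}-z_i|)$.

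Apply Lemma 4.2 to the paths with these data. Give color $2i$ to the vertices and edges of $\pi_i$, and color $2i+1$ to the noise of $e_i$. Define the following variables.

- $\widehat V_i$ is $\widehat V_{Q_i}$ in copy $2i$.
- $\widehat X_i$ is the least value, in copy $2i$, of $L^{-\Delta}W^L_{\pi'}$ over paths $\pi'\subset Q_i$ of span at least $L$.
- $Y_i$ is the least value of $L^{-\Delta}W_e^L$ over long edges from $Q_i$ to $Q_{i+1}$. The endpoint weights come from copies $2i$ and $2i+2$, and the noise from copy $2i+1$.

After decoupling, $L^{-\Delta}W^L_\pi\geq\sum_{i<k,\,i\notin I}\widehat X_i+\sum_{i\in I}Y_i$. By Markov's inequality, these data contribute probability at most
$$e^{k-m}\,\mathbb E\Big[\prod_{i<k,\,i\notin I}e^{-\lambda\widehat X_i}\prod_{i\in I}e^{-\lambda Y_i}\Big].\tag{8.2}$$

Inside $Q_i$ we have $W_e^L\ge cL^{-\kappa}|e|^\kappa W_e$. So Proposition 5.3(i), for the exponent $\alpha+\kappa$, gives $\mathbb P(\widehat X_i<\delta)\le C\delta^\beta$.

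For long edges, $W_e^L=L^\kappa|e|^{-\kappa}W_e$. Given the even copies, the $Y_i$ are independent. By (5.3) for the exponent $\alpha-\kappa$, and by (4.2),
$$\mathbb E[e^{-\lambda Y_i}\mid\text{even copies}]\le C\lambda^{-\beta}(\widehat V_i\widehat V_{i+1})^\beta(1+|z_{i+1}-z_i|)^{-(\alpha-\kappa)\beta}.$$

The pairs $(\widehat X_i,\widehat V_i)$ are i.i.d. Hence the sum of (8.2) over admissible $I$ is at most
$$Ce^{k-m}\prod_{i<k}\frac{C\chi(\lambda)}{(1+|z_{i+1}-z_i|)^{(\alpha-\kappa)\beta}},\qquad\chi(\lambda)=\sup_L\mathbb E\big[(\lambda^{-\beta}+e^{-\lambda\widehat X_0})(1+\widehat V_0)^{2\beta}\big].$$
Since $2\beta<d/q$, (5.2) and Hölder's inequality show that $\chi(\lambda)\to0$ as $\lambda\to\infty$. Since $(\alpha-\kappa)\beta>d$, summing over $(z_i)$ gives at most $Ce^{-m}(C\chi(\lambda))^k$. Choose $\lambda$ large and sum over $k$. ∎

### 8.3. Convergence

*Proof of Theorem 3.1(iii).* **Step 1: from paths to chains.** Fix $t,\delta,\varepsilon>0$. By Proposition 5.3(i), there is $M$ such that, with probability at least $1-\varepsilon$, every path from $0$ of cost below $tn^\Delta$ stays in $B(0,Mn)$.

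Fix an integer $J$. For large $n$, consider the $J$ powers $L$ of $K$ in $(nK^{-2J},nK^{-J}]$. Apply Lemma 8.2 at each of them, with $m=J$. All these estimates hold except with probability $CJe^{-J}$.

Suppose these events occur and $\pi$ joins $0$ to $\lceil nx\rceil$ with $W_\pi<tn^\Delta$. By (8.1), one of the $J$ scales has $W_\pi^L\le Ctn^\Delta/J$. At that scale,
$$(k_L(\pi)+1)L^\Delta\le\big(Ct/J+(J+1)K^{-J\Delta}\big)n^\Delta .$$
Keep only the long edges $e_i$. A gap between kept edges that contains $j$ pieces has length at most $3dLj$, and $j^\Delta\le j$. The same holds for the first and last gaps. So the $\Delta$-th powers of the gap lengths sum to at most $(3dL)^\Delta(k_L(\pi)+1)$.

Take $J$ large, so that in particular $CJe^{-J}\le\varepsilon$. For all large $n$, we obtain a chain in $\Pi_n$ with cost at most $t$ and gap sum at most $\delta/2$. Its points lie in the compact set
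$$\mathcal K=\{(y,z,w):|y|_\infty,|z|_\infty\le M,\ |y-z|\ge K^{-2J},\ w\le t\}.$$

The configurations admitting such a chain form a vaguely closed set. Indeed, repetitions can be erased from a chain, and a convergent sequence of configurations has boundedly many points in $\mathcal K$. We may therefore pass to a subsequential limit of the chains. Lemma 8.1 and the portmanteau theorem give
$$\limsup_n\mathbb P(n^{-\Delta}T_n<t)\le\mathbb P(\mathfrak D_\delta(x)\le t)+2\varepsilon .$$
Letting $\varepsilon,\delta\downarrow0$ yields
$$\limsup_n\mathbb P(n^{-\Delta}T_n<t)\le\mathbb P(\mathfrak D(x)\le t).\tag{8.3}$$

**Step 2: from chains to paths.** Fix $t,\delta,\varepsilon>0$ and $N\ge2$, and put $\Lambda=N\mathbb Z^d$. Let $\mathcal O_m$ be the set of configurations containing a chain with at most $m$ points, cost less than $t$, and gap sum less than $\delta$. This set is vaguely open. By Lemma 8.1,
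$$\lim_{m\to\infty}\liminf_n\mathbb P(\Pi_n^N\in\mathcal O_m)\ge\mathbb P(\sigma_N\mathfrak D_\delta(x)<t)\ge\mathbb P(\sigma_N\mathfrak D(x)<t).\tag{8.4}$$

Condition on the weights outside $\Lambda$ and on the noises of edges with both ends outside $\Lambda$. On $\{\Pi_n^N\in\mathcal O_m\}$, select such a chain. The model restricted to $\Lambda$ is independent of this selection. Up to the factor $N^\alpha$, it is a copy of the original model.

For a vertex $u$, take its nearest point in $\Lambda$, apply the map $z\mapsto z^*$ within $\Lambda$, and call the result $\bar u$. If $u$ is an endpoint of a selected edge, then $W_{u\bar u}\le N|u-\bar u|^\alpha\omega_{u\bar u}$. The distance here is uniformly tight, and the noise has not been revealed. The times $T(u,\bar u)$ for $u=0$ and $u=\lceil nx\rceil$ are tight as well. These at most $2m+2$ connections therefore cost $O_{\mathbb P}(1)$ in total.

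For each gap $(u,v)$, join $\bar u$ to $\bar v$ inside $\Lambda$. By Proposition 5.1(i), the conditional mean of the total passage time across the gaps is at most $C_N(\delta n^\Delta+m+1)$. Markov's inequality and (8.4) give
$$\liminf_n\mathbb P(n^{-\Delta}T_n\le t+2\varepsilon)\ge\mathbb P(\sigma_N\mathfrak D(x)<t)-C_N\delta/\varepsilon .$$
Let $\delta\downarrow0$ and then $N\to\infty$. Together with (8.3), this proves convergence in law on $[0,\infty]$. By part (ii), the limit is almost surely positive and finite. ∎

## 9. Proofs for Regimes $\rm V_E$ and $\rm V_H$

We use the following case of Björklund's theorem [Bjö10, Theorem 1.2]. Let $S$ be a random pseudometric on $\mathbb Z^d$, equivariant under an ergodic measure-preserving action of $\mathbb Z^d$. Suppose $S(0,y)\in L^{d+1}$ for every $y$. Then there is a deterministic seminorm $\mu$ on $\mathbb R^d$ with $(S(0,y)-\mu(y))/|y|\to0$ a.s.

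*Proof of Theorem 3.2.* **Step 1: the norm.** By Lemma 4.3, the theorem applies to $S(y,z)=T(y^*,z^*)$. Moreover,
$$|T(0,y)-S(0,y)|\le T(0,0^*)+T(y,y^*).\tag{9.1}$$
The two terms on the right are finite and have the same law. This proves convergence in probability.

Choose $\bar q>q$ with $\alpha-2\bar q>1$. By Proposition 5.3(ii), with probability tending to one, $T(0,y)\ge cL_j$ for all $y\notin B(0,L_j)$. Taking $y$ within bounded distance of $2L_jx/|x|_\infty$ shows that $\mu(x)\ge c|x|_\infty/2$. So $\mu$ is a norm.

**Step 2: sufficiency.** If $\mathbb EV^{-d}<\infty$, Lemma 4.3 gives $\mathbb E\,T(0,0^*)^d<\infty$. Hence $\sum_y\mathbb P(T(y,y^*)>\varepsilon|y|)<\infty$ for every $\varepsilon>0$. Borel–Cantelli and (9.1) give almost sure convergence.

**Step 3: necessity.** Suppose $\mathbb EV^{-d}=\infty$. Put
$$\xi_y=\inf_{z\ne y}\frac{|y-z|^\alpha\omega_{yz}}{V_z\vee1}.$$
By (4.1) for the weights $V\vee1$, this is a.s. positive. Also $T(0,y)\ge\xi_y/V_y$ for $y\ne0$. For small $\delta$, the ergodic theorem shows that $U=\{y:V_y<1,\ \xi_y\ge\delta\}$ has positive density.

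Condition on the noises and on all pairs $(V_z\vee1,\mathbf 1\{V_z<1\})$. This determines $U$. The weights on $U$ are then i.i.d., with the law of $V$ given $V<1$.

For every $M$, the series $\sum_{y\neq0}\mathbb P(V\le1/(M|y|_\infty))$ diverges. Its terms decrease in $|y|_\infty$, so summation by parts shows that it also diverges over $U$. By the second Borel–Cantelli lemma, $T(0,y)\ge\delta M|y|_\infty$ for infinitely many $y$. Since $M$ is arbitrary, the proof is complete. ∎

## 10. Discussion and Open Problems

**Boundaries.** We have not treated the critical values of $\alpha$. On the line $\gamma=\theta$ in Regime IV we obtain the exponent but no limit law.

**Sharp asymptotics in Regime III.** Theorem 2.2 leaves open whether $(\log n)^{-\Delta_{\rm III}}T_n$ converges or oscillates. Oscillations occur in long-range percolation [BK24].

**Geodesics.** Theorem 3.1 concerns the passage time between two points. Convergence of the whole metric and of its geodesics remains open, as does the order of the hop count in Regime IV.
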